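# Size-independent synchronization induced by periodic inputs in finite $N$-unit bistable Langevin models with negative couplings

Claude

*Autonomous unpublished manuscript*

**Abstract**

We have investigated how much synchrony a periodic input can induce in $N$ globally coupled bistable Langevin units with cross-correlated additive and multiplicative noises. The augmented moment method (AMM) gives a peak synchrony that decreases with $N$ and is negative for a negative coupling $J$ [H. Hasegawa, arXiv:0907.3955]. Without any moment closure, we prove that for every $J<0$ and sufficiently weak noise $\beta$, an explicit $N$-independent input yields a steady-state peak synchrony of at least $1-\beta^{\chi}$ for all $N\ge\beta^{-2}$, where $\chi=\min(1,|J|)/(5+4|J|)$. The largest possible value is 1. The synchrony arises from a collective oscillation whose period is any prescribed multiple of the input period and whose lifetime is exponential in $N$.

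## 1. INTRODUCTION

Ensembles of noisy bistable elements are a basic setting for studying collective responses to external signals. A standard model is

$$
\frac{dx_i}{dt}=x_i-x_i^3+\frac JZ\sum_{j\ne i}(x_j-x_i)+I(t)+\xi_i(t)+x_i\eta_i(t),\qquad i=1,\dots,N. \tag{1}
$$

Here $Z=N-1$, $J$ is the coupling, $I(t)$ is a common input, and $\xi_i$ and $x_i\eta_i$ are additive and multiplicative noises. With additive noise and $J>0$, the undriven model has a phase transition at $N=\infty$ [1,2].

Hasegawa [3] applied the AMM [4], a second-order moment closure, to Eq. (1) with periodic inputs. He found that the synchrony $S$ rises transiently when the ensemble switches, and that its peak grows with $J$ and falls with $N$. For $J<0$ the AMM confines $S$ to $[-1/Z,0)$. Other studies of driven finite arrays use simulations or Gaussian approximations [5,6]. The driven Curie–Weiss model has recently been analysed in Ref. [7], and an enhancement of resonance by repulsive links was reported in Ref. [8].

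Collective subharmonic responses, or discrete time crystals, are known in other noisy systems. These have inertia [9], a kicking protocol acting on spins [10], units that are subharmonic clocks themselves [11], or interactions engineered to simulate a cellular automaton [12]. Frustrated interactions also produce multiperiodic cycles in noiseless collections of unequal hysteretic elements [13–15]. In Eq. (1), by contrast, the units are identical and overdamped, the coupling is static and symmetric, and the input is a uniform force. A single noiseless unit has no subharmonic solution, because its flow preserves order.

The purpose of this paper is to determine the largest synchrony that periodic inputs can induce in Eq. (1) for $J<0$ at weak noise. We show that it approaches 1, uniformly in large $N$. To our knowledge, neither this result nor the underlying subharmonic phase has been obtained before for this model. Two ingredients come from earlier work. One is the widening and splitting of a narrow distribution at an unstable point [16], studied for double-well particles with a constrained mean in Ref. [17]. The other is the Freidlin–Wentzell comparison of entrance and exit probabilities [18].

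In Sec. 2 we define the synchrony and state the theorem. In Sec. 3 we construct the input and derive the theorem from a description of one period, which is proved in Appendices A–C. Section 4 compares the result with the AMM and discusses its range, and Sec. 5 concludes.

## 2. Formulation

### 2.1 Bistable Langevin model

We read Eq. (1) in the Stratonovich sense. The noises are Gaussian, white and independent for different units, with

$$
\langle\eta_i(t)\eta_i(t')\rangle=\alpha^2\delta(t-t'),\quad
\langle\xi_i(t)\xi_i(t')\rangle=\beta^2\delta(t-t'),\quad
\langle\eta_i(t)\xi_i(t')\rangle=\epsilon\alpha\beta\,\delta(t-t').
$$

For $J<0$ put $k=|J|$ and $c=k/(1+k)\in(0,1)$. We measure $x$ in units of $(1+k)^{1/2}$ and $t$ in units of $(1+k)^{-1}$. This multiplies $\alpha$, $\beta$ and $I$ by constants, and we keep their names. With $X=N^{-1}\sum_ix_i$, the Itô form of Eq. (1) is

$$
dx_i=[f(x_i)+I(t)-cX+r_i]\,dt+g(x_i)\,dW_i, \tag{2}
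$$

where the $W_i$ are independent Wiener processes and

$$
f(x)=x-x^3,\qquad g(x)^2=\alpha^2x^2+2\epsilon\alpha\beta x+\beta^2,\qquad
r_i=\frac{\alpha^2x_i+\epsilon\alpha\beta}{2}+\frac{c(x_i-X)}{Z}.
$$

We note that $g(0)=\beta$ and $|g'|\le\alpha$.

### 2.2 Synchrony

As in Ref. [3], let

$$
\mu=\langle X\rangle,\qquad \gamma=\frac1N\sum_i\langle(x_i-\mu)^2\rangle,\qquad \rho=\langle(X-\mu)^2\rangle .
$$

The synchrony $S=(N/Z)(\rho/\gamma-1/N)$ is unchanged by the rescaling. It satisfies

$$
1-S=\frac NZ\,\frac{\gamma-\rho}{\gamma},\qquad \gamma-\rho=\Big\langle\frac1N\sum_i(x_i-X)^2\Big\rangle, \tag{3}
$$

so that $S\le1$.

For a bounded $T$-periodic input and $|\epsilon|<1$, the states $x(0),x(T),\dots$ form a Markov chain. We call its kernel $P$. It has a unique invariant law $\pi$, which attracts every initial state (Appendix A). The process started from $\pi$ is the *periodic steady state*. In this state $S$ is the correlation coefficient of any two units.

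**Theorem.** *Let $J<0$, let $p\ge2$ be an integer, and let $\Lambda\ge0$. There is $\beta_0>0$ such that the following holds for Eq. (1) whenever $0<\beta\le\beta_0$, $0\le\alpha\le\Lambda\beta$ and $|\epsilon|<1$. There are a $T$-periodic input, bounded by a constant depending only on $J$, a time $t_*\in(0,T)$ and a number $\kappa>0$. None of them depends on $N$, and for every $N\ge\beta^{-2}$:*

*(i) In the periodic steady state,*

$$
S(t_*)\ge1-\beta^{\chi},\qquad \chi=\frac{\min(1,|J|)}{5+4|J|}. \tag{4}
$$

*(ii) There are disjoint sets of states $U_0,\dots,U_{p-1}$ such that, with $U_p=U_0$,*

$$
P(x,U_{j+1})\ge1-e^{-\kappa N}\quad(x\in U_j),\qquad |\pi(U_j)-1/p|\le e^{-\kappa N/3}. \tag{5}
$$

The sets $U_j$ differ in the fraction of units occupying the left well, by amounts that do not vanish as $N\to\infty$.

## 3. Model calculations

All calculations are analytical and refer to Eq. (2). Constants in $C$, $O(\cdot)$ and $\asymp$ depend only on $k$, $p$ and $\Lambda$. The symbol $o(1)$ refers to $\beta\to0$, uniformly in $N$, $\alpha$, $\epsilon$ and the initial state. We have $1/N=O(\beta^2)$, so $r_i=O(\beta^2)$ when $x_i$ and $X$ are bounded.

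With $\Phi$ the standard normal distribution function, define $q,w,L,\nu,\theta$ by

$$
\beta=q^{1+3k/4},\qquad w=q^{c/100},\qquad L=w^{-1/200},\qquad \nu=\beta L,\qquad \Phi(-\theta)=q. \tag{6}
$$

Then $\beta\le qw^{75}$, $q\le w^{100}$ and $\theta^2\asymp\ln(1/q)$. The factor $L$ exceeds every power of $\ln(1/q)$, and $qN\ge1/(Cq)$.

**Periodic input**

The input makes the ensemble count periods. Most units form a narrow cluster, and in each period a fraction $q$ of them is split off into the left well. Because $J<0$, the accumulated fraction tilts the potential toward the right. When it exceeds $n_c=(p-\frac12)q$, the left well disappears and the count returns to zero.

Put

$$
F(z)=f(z)-cz,\qquad z_c=\frac2{\sqrt3},\qquad \sigma=\frac{\sqrt3\,c}{3+c},\qquad z_0=z_c-\sigma n_c,\qquad I_0=-F(z_0),
$$

and $h=120/343$. The zeros of $f+h$ are $-5/7$, $-3/7$ and $8/7$. One period of the input is

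$$
I(t)=\begin{cases}
I_0,&0\le t<t_1,\\
-1,&t_1\le t<t_2\quad\text{(pulse)},\\
0,&t_2\le t<t_3\quad\text{(pause)},\\
h+c\,m(t),&t_3\le t<t_4\quad\text{(rise)},\\
I_0,&t_4\le t<T\quad\text{(plateau)}.
\end{cases} \tag{7}
$$

We now specify the times and $m(t)$. Let $t_1=\ln(1/w)$, and let $\bar z$ solve $\dot{\bar z}=F(\bar z)+I$ with $\bar z(0)=z_0$. The pulse ends when $\bar z$ reaches 0. Thus $t_2-t_1\asymp1$, and $\bar z=0$ during the pause. Define

$$
E(t)=\exp\int_0^tf'(\bar z)\,ds,\qquad
Y_i(t)=\int_0^t\frac{E(t)}{E(s)}\,g(\bar z(s))\,dW_i(s),\qquad
a(t)=e^{(t-t_2)_+}. \tag{8}
$$

In the pause $E(t)\asymp w^3a(t)$, and $Y_i(t)$ has standard deviation $\asymp\beta a(t)$ for $t\ge t_2+1$. Let $t_a$ be the time at which this deviation equals $w$. Then $a(t_a)\asymp w/\beta$, and the variables $\omega_i=Y_i(t_a)/w$ are independent standard normal.

Let $\varphi_t$ be the flow, started at $t_a$, of $\dot x=f(x)$ up to $t_3$ and of $\dot x=f(x)+h$ afterwards. For $t\le t_3$,

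$$
\varphi_t(x)=\frac{x\,e^{t-t_a}}{\sqrt{1+x^2(e^{2(t-t_a)}-1)}}. \tag{9}
$$

We fix $t_3$ by $\varphi_{t_3}(-w\theta)=-3/7$, so that $e^{t_3-t_a}\asymp1/(w\theta)$. Finally we set

$$
m(t)=\langle\varphi_t(w\omega_1)\rangle,\qquad t_4=t_3+\tfrac14\ln(1/w),\qquad T=t_4+\beta^{-2}.
$$

The observation time is given by $a(t_*)=q^{-5(1+k)/8}$, and it lies in $(t_2,t_a)$.

**Response during one period**

Let $R$ and $C_0$ be large constants, fixed in Appendices A and C, and put $V(x)=\sum_i(|x_i|-R)_+^2$. We use three classes of states.

- $K$ consists of the states with $V\le Nq/L$.
- $D$ consists of the states in $K$ having a center $z$ with $|z-z_0|\le C_0q$, such that all but $C_0qN$ units satisfy $|x_i-z|\le C_0\nu$. The units satisfying this inequality form the *bulk*.
- A state in $D$ is *clean with load* $n\in[0,n_c]$ if, for some such center, $|z-z_0-\sigma n|\le q\theta^{-1/2}$, exactly $nN$ units have $x_i-z\le-\sqrt3+q$, and at most $Nq\theta^{-1/2}$ other units lie outside the bulk.

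For $x(0)\in D$ with center $z$, define

$$
m_i=\frac{E(t_a)}{w}\,[x_i(0)-z]\asymp\frac{w^3}{\beta}[x_i(0)-z],\qquad \zeta_i=m_i+\omega_i. \tag{10}
$$

Let $QN$ and $Q'N$ count the bulk and non-bulk units, respectively, with $\zeta_i<-\theta$. These counts are independent, and $Q'\le C_0q$. Bulk units have $m_i=O(w^3L)$. Hence $QN$ is a sum of $N(1+o(1))$ independent Bernoulli variables with parameters $q(1+o(1))$.

**Proposition.** *Let $d=1/(100p^2)$. For each $x(0)\in K$ there is an event $\mathcal G$ of probability at least $1-e^{-qN}$ on which the following statements hold.*

*(a) $x(T)\in D$.*

*(b) If $x(0)\in D$, there is $n'=Q+Q'+O(q/\theta)$ with this property. If $n'\le n_c-dq$, then $x(T)$ is clean with load $n'$. If $n_c+dq\le n'\le(C_0+2)q$, then $x(T)$ is clean with load $0$.*

*(c) If $x(0)$ is clean with load $n$, then $Q'=n+o(q)$. At time $t_*$,*

$$
\frac1N\sum_i(x_i-X)^2\le C\big(q+L^2q^{(3+k)/4}\big), \tag{11}
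$$

*and $X=o(q^{3/8})$ if $n=0$, whereas $X\ge q^{3/8}/C$ if $n\ge q/2$.*

**Periodic steady state**

We prove part (ii) of the theorem. Let $U_j$, $0\le j<p$, be the set of clean states with $|n-jq|\le jq/(4p)$, and let $U$ be their union. The fraction of negative $x_i$ in a clean state is $n+o(q)$, so the $U_j$ are disjoint.

The Chernoff bound gives

$$
\Pr\big(|Q-q|>q/(8p)\big)\le2e^{-qN/(200p^2)}.
$$

If $x(0)\in U_j$, $\mathcal G$ occurs and $|Q-q|\le q/(8p)$, then

$$
|n'-(j+1)q|\le\frac{(j+1)q}{4p}.
$$

Thus $n'\le n_c-q/4$ when $j+1<p$, and $n'\ge n_c+q/4$ when $j+1=p$. Part (b) of the Proposition now yields the first inequality in Eq. (5), with $\kappa=q/(250p^2)$.

It remains to show that $\pi$ is concentrated on $U$. The difficulty is that the Proposition gives no load when $n'$ is close to $n_c$. We show that avoiding this window is much more probable than leaving $U$.

For either sign,

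$$
\Pr\big(\pm(Q-q)\in[2dq,3dq]\big)\ge e^{-7d^2qN}. \tag{12}
$$

To see this, multiply every Bernoulli parameter by $1\pm5d/2$. Under the new law $\Pr'$, the event in Eq. (12), call it $\mathcal A$, has probability $1-o(1)$ by Chebyshev's inequality. The relative entropy is $\mathcal H\le(25/4+o(1))d^2qN$. The entropy inequality $\Pr(\mathcal A)\ge\exp[-(\mathcal H+\ln2)/\Pr'(\mathcal A)]$ then gives Eq. (12).

Let $x(0)\in D$ and condition on $Q'$. Choose the plus sign if $Q'+q\ge n_c$, and the minus sign otherwise. Then $|n'-n_c|\ge dq$ on $\mathcal G$, so $x(T)$ is clean with probability at least $e^{-8d^2qN}$. On this event, either the new load is zero or it is at least $0.9q$. If $x(0)$ was clean, a nonzero new load exceeds the old one by at least $0.9q$.

Since loads are smaller than $pq$, at most $2p$ such steps lead to $U_0$. One additional step takes $K$ into $D$. With $r=2p+1$, we obtain

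$$
P^r(x,U)\ge\tfrac14e^{-16pd^2qN}\ge e^{-\kappa N/2}\qquad(x\in K).
$$

The invariance of $\pi$ gives

$$
e^{-\kappa N/2}\,\pi(K\setminus U)\le\int_{U^c}P^r(x,U)\,d\pi=\int_UP^r(x,U^c)\,d\pi\le re^{-\kappa N}.
$$

Appendix A shows that $\pi(K^c)\le e^{-N}$, so $\pi(U^c)\le Ce^{-\kappa N/2}$. We also have $\pi(U_{j+1})\ge\pi(U_j)-e^{-\kappa N}$ for every $j$. Applying this around the cycle proves the second inequality in Eq. (5).

**Peak of the synchrony**

We prove part (i). By Eq. (5) and part (c) of the Proposition, each of the events

$$
X(t_*)=o(q^{3/8}),\qquad X(t_*)\ge q^{3/8}/C
$$

has steady-state probability at least $1/(2p)$. Hence $\gamma\ge\rho\ge q^{3/4}/C$ at $t_*$.

Equation (11) fails with probability at most $Ce^{-\kappa N/2}$, which is smaller than any power of $q$. Its left side has a bounded second moment (Appendix A). By the Cauchy–Schwarz inequality, the bound in Eq. (11) therefore holds for $\gamma-\rho$, with a larger $C$. Equation (3) gives

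$$
1-S(t_*)\le C\big(q^{1/4}+L^2q^{k/4}\big)\le Cq^{\min(1,k)/5}=C\beta^{\min(1,k)/(5+15k/4)}.
$$

The last exponent is strictly larger than $\chi$. For small $\beta$ the difference absorbs both $C$ and the rescaling of $\beta$, which proves Eq. (4). ∎

## 4. Discussion

### 4.1 Comparison with the AMM

In the original units, the AMM equation for the synchrony is [3]

$$
\frac{dS}{dt}=-\frac{g(\mu)^2}{\gamma}S+\frac{2J}{Z}(ZS+1)(1-S).
$$

For $J<0$ the right side is negative whenever $0\le S\le1$. Every periodic AMM solution with $0\le\rho\le\gamma$ therefore has $-1/Z\le S<0$, for any input. The theorem gives the opposite sign and nearly the maximal magnitude. Thus weak noise alone does not justify the closure for the steady state.

The closure misses the small population in the left well. During the pause, this population displaces the whole bulk by an amount proportional to its size. The displacement grows at rate $1-c$ and the width of the bulk at rate 1. At $t_*$ the displacement is still the larger of the two. Different trials occupy different stages of the cycle, so their units are displaced together by different amounts.

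### 4.2 Constant inputs

The time dependence of the input is essential, as the case $\alpha=0$ shows. For constant $I$, the stationary law is a product measure weighted by $e^{-cNX^2/\beta^2}$, apart from a factor from $r_i$ that does not affect the exponential order in $N$. By the theorems of Cramér and Varadhan [19], the rate function of $X$ is a convex function plus $cX^2/\beta^2$. It has a unique minimum, so $X$ concentrates and $S\to0$ as $N\to\infty$.

### 4.3 Stability and range of the result

The theorem remains valid if any $T$-periodic function bounded by $\beta$ is added to Eq. (7). Such a term cancels from the equations for the offsets between units. The other equations in Appendices B and C already allow errors of order $\nu\gg\beta$. The conclusions therefore hold for an open set of inputs.

The result has the following limits.

- The waveform is designed. We make no claim about the sinusoidal and pulse inputs of Ref. [3] at $\alpha=\beta=0.1$.
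- Neither $\beta_0$ nor $\chi$ has been optimized.
- The synchrony is a normalized quantity. The collective displacement at $t_*$ is of order $q^{3/8}$, which is small but independent of $N$.
- Equation (4) concerns the steady state. Trials that all start in $U_0$ stay in the same stage of the cycle for exponentially many periods, as is usual for a broken symmetry.

## 5. Conclusion

For the $N$-unit bistable Langevin model with any negative coupling and sufficiently weak, cross-correlated additive and multiplicative noises, we have proved that

(1) an explicit periodic input induces a peak synchrony of at least $1-\beta^\chi$ for all $N\ge\beta^{-2}$,

(2) the ensemble responds with any prescribed multiple $pT$ of the input period, for a time exponential in $N$,

(3) the steady state is, up to exponentially small errors, an equal mixture of the $p$ stages of this oscillation, and

(4) the sign of the synchrony and its decay with $N$ given by the AMM do not hold for general periodic inputs.

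Whether a sinusoidal input can produce the same phase remains open.

## Appendix A: Estimates for the noise

**Large excursions.** Put $b_i=(|x_i|-R)_+$. We have $|X|\le R+N^{-1}\sum b_i$ and $(\sum b_i)^2\le NV$. Thus, for large $R$, the drift in Eq. (2) contributes at most $-\sum b_i|x_i|^3$ to $dV/dt$. The Itô term is at most $C\beta^2(N+V)$, and the quadratic variation of $V$ has rate at most $C\beta^2\sum b_i|x_i|^3$.

Take $\lambda=\lambda_0\beta^{-2}$, with $\lambda_0$ a small constant. The generator $\mathcal L$ then satisfies

$$
\mathcal Le^{\lambda V}\le\lambda(C\beta^2N-V)e^{\lambda V}\le-Ne^{\lambda V}+e^{CN}. \tag{A1}
$$

The noise is nondegenerate for $|\epsilon|<1$, so $P$ has a positive density. Together with Eq. (A1), Harris' theorem [20] gives a unique invariant law and convergence to it, including second moments.

Equation (A1) also gives $\langle e^{\lambda V(t)}\rangle\le e^{\lambda V(0)-Nt}+e^{CN}$, and $\langle e^{\lambda V}\rangle\le e^{CN}$ in the steady state. In particular $\langle(V/N)^2\rangle\le C$ there. Since $\lambda q/L\to\infty$, Markov's inequality gives $\pi(K^c)\le e^{-N}$.

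For $x(0)\in K$, apply the maximal inequality to the supermartingale $e^{\lambda V(t)}-te^{CN}$, and Markov's inequality at time $T\ge\beta^{-2}$. Except with probability $2e^{-N}$,

$$
\sup_{t\le T}V\le2Nq/L,\qquad x(T)\in K. \tag{A2}
$$

**Regular units.** For each $i$ consider the three martingales

$$
W_i,\qquad \int\frac{g(x_i)}{\beta}\mathbf 1_{\{|x_i|\le R+2\}}dW_i,\qquad
\int_0^{t\wedge t_a}\frac{g(x_i)-g(\bar z)}{\beta w^3a(s)}\mathbf 1_{\{|x_i-\bar z|\le w^3a(s)\}}dW_i. \tag{A3}
$$

Their quadratic variations have bounded rates. Call a unit *regular* if $|x_i(0)|\le R+1$ and each martingale oscillates by at most $L$ on every interval $[l,l+1]$ with integer $0\le l\le T$.

Choose $s$ distinct units, and for each of them a martingale, an interval and a sign. The corresponding stopped martingales are orthogonal. The exponential martingale inequality bounds the probability that all $s$ reach $L/2$ by $e^{-sL^2/C}$. A union bound with $s=\lceil Nq/L\rceil$ shows that at most $3Nq/L$ units are irregular, except with probability

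$$
\big[6(T+1)(eL/q)\,e^{-L^2/C}\big]^s\le e^{-NqL/C'}.
$$

By Eq. (A2) and the Cauchy–Schwarz inequality, irregular units contribute $O(q/L)$ to $N^{-1}\sum|x_i|$ and to $N^{-1}\sum x_i^2$.

For a regular unit, put $v_i=\int_0^te^{-(t-s)}g(x_i)\,dW_i$ and $\hat x_i=x_i-v_i$. Integration by parts on unit intervals gives

$$
v_i=O(\nu),\qquad \dot{\hat x}_i=f(\hat x_i)+I-cX+O(\nu) \tag{A4}
$$

as long as $|x_i|\le R+2$. The drift points inward at $|\hat x_i|=R+1$, so this holds on all of $[0,T]$. In the same way $Y_i=O(\nu a)$ and $|\omega_i|\le CL$.

**Gaussian variables.** Let $x(0)\in D$. The Dvoretzky–Kiefer–Wolfowitz inequality [21] shows that the empirical distribution function of the $\omega_i$ is within $q^{1/3}$ of $\Phi$, except with probability $2e^{-2Nq^{2/3}}$. Let an overbar denote the average over regular bulk units. For every nondecreasing $\psi$ with $|\psi(u)|\le C(1+|u|)$, we then have

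$$
\overline{\psi(\omega_i)}=\langle\psi(\omega_1)\rangle+O(Lq^{1/3}). \tag{A5}
$$

Call a unit *undecided* if $|\zeta_i+\theta|<w^{1/20}$. This has probability $O(q\theta w^{1/20})$ for a bulk unit, and $O(w^{1/20})$ for each of the other $O(qN)$ units. By the Chernoff bound, at most $Nq/\theta$ units are undecided, except with probability $e^{-Nq\theta/C}$.

We define $\mathcal G$ by excluding all the exceptional events of this appendix. Its probability is at least $1-e^{-qN}$. Appendices B and C are deterministic arguments on $\mathcal G$.

## Appendix B: The pause and the rise

Let $x(0)\in D$. Start a noiseless test unit $\dot z=f(z)+I-cX$ at the center, and put $y_i=x_i-z$ and $A=z-X$. Then

$$
\dot z=F(z)+I+cA,\qquad dy_i=[y_iB(z,y_i)+r_i]\,dt+g(x_i)\,dW_i, \tag{B1}
$$

where

$$
B(z,y)=1-3z^2-3zy-y^2=1-\tfrac34z^2-(y+\tfrac32z)^2. \tag{B2}
$$

For a regular unit, $y_i-v_i$ obeys $\dot y=yB(z,y)+O(\nu)$.

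**Step 1: Rough bounds.** On $[0,t_a]$, for regular bulk units,

$$
|y_i|\le C\nu a,\qquad |A|\le C(q+\nu a),\qquad |z-\bar z|\le C(qa^{1-c}+\nu a). \tag{B3}
$$

Indeed, Eq. (6) gives $\nu a(t_a)\asymp Lw$ and $qa(t_a)^{1-c}\asymp q^{c/4}w^{1-c}\le w^{25}$. Suppose Eq. (B3) holds up to some time with $C$ replaced by $L$. The growth rates of $y_i$ and $z-\bar z$ then differ from $f'(\bar z)$ and $f'(\bar z)-c$ by functions with integral $o(1)$. Their propagators are therefore

$$
(1+o(1))\frac{E(t)}{E(s)}\qquad\text{and}\qquad(1+o(1))\,e^{-c(t-s)}\frac{E(t)}{E(s)}. \tag{B4}
$$

Variation of constants gives the first bound in Eq. (B3). The second follows because all other units contribute $O(q)$ to $A$. Variation of constants then gives the third. By continuity, Eq. (B3) holds up to $t_a$.

**Step 2: Linearization.** Consider any regular unit with $|m_i|\le L^3$. The same argument gives $|y_i|\le C\beta L^3w^{-3}$ before $t_2$, and $|y_i|\le C\beta L^3a$ on $[t_2,t_a]$. In particular, the last indicator in Eq. (A3) equals 1.

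The difference $\Delta_i=y_i-E(t)y_i(0)-Y_i$ satisfies

$$
d\Delta_i=f'(\bar z)\Delta_i\,dt+[f(z+y_i)-f(z)-f'(\bar z)y_i+r_i]\,dt+[g(x_i)-g(\bar z)]\,dW_i .
$$

The last term has increments $O(\beta w^3La)$ on unit intervals. The middle bracket is $O(\beta w^3)$ before $t_2$. In the pause $\bar z=0$, and this bracket is

$$
O\big((z^2+y_i^2)|y_i|+\beta^2\big)=O(\beta w^2L^9a).
$$

Since $t_a\le L$, integration yields

$$
y_i(t_a)=w\zeta_i+O(w^3L^{10}). \tag{B5}
$$

For a regular unit with $m_i<-L^3$, compare $y_i-v_i$ with the solution of $\dot y=yB+C\nu$ started at $-L^3w/E(t_a)$. By Eq. (B4), this solution ends at $-(1+o(1))L^3w$. Thus $y_i(t_a)\le-L^3w/2$, and also $\zeta_i\le-L^3/2$. The case $m_i>L^3$ is symmetric.

**Step 3: The center.** The bulk average $\overline{\hat x_i}$ is $O(q)$ at $t_2$. In the pause, Eq. (A4) gives

$$
\frac{d}{dt}\overline{\hat x_i}=(1-c)\overline{\hat x_i}-\overline{\hat x_i^3}+O(q).
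$$

With Eq. (B3), it follows that $\overline{x_i}(t_a)=O(w^3L^3)$. Equations (A5) and (B5) give $\overline{y_i}(t_a)=O(w^3L^{10})$. Hence $z(t_a)=O(w^3L^{10})$, and Eq. (B5) also holds with $x_i$ in place of $y_i$.

**Step 4: Splitting.** For $t\ge t_a$, let $\Delta(t)$ be the maximum of $|\hat x_i-\varphi_t(w\omega_i)|$ over regular bulk units. Equation (A5) gives $|X-m|\le\Delta+CLq^{1/3}$.

By symmetry $m=0$ in the pause. On $[t_a,t_4]$, the field $I-cX$ therefore differs from the field defining $\varphi_t$ by $-c(X-m)$. As $f'\le1$, we obtain $\dot\Delta\le2\Delta+CLq^{1/3}$, and hence

$$
\Delta+|X-m|\le Cw^3L^{10}e^{2(t-t_a)}. \tag{B6}
$$

This is $O(w^{0.95})$ up to $t_3$ and $O(w^{0.45})$ up to $t_4$.

By Eq. (9), the function $u\mapsto\varphi_{t_3}(wu)$ has derivative $\asymp1/\theta$ near $u=-\theta$. Use Steps 2 and 3, Eq. (B6), and scalar comparison in Eq. (A4). At $t_3$, every regular unit that is not undecided is at distance at least $w^{1/20}/(C\theta)$ from $-3/7$. It lies on the left if $\zeta_i<-\theta$, and on the right otherwise.

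This distance greatly exceeds the error in the field. Since $f'(-3/7)=22/49>0.4$, the unit leaves a fixed neighborhood of $-3/7$ within time $\frac18\ln(1/w)+O(\ln\theta)$. The remaining part of the rise tends to infinity. Consequently

$$
x_i(t_4)=\begin{cases}-5/7+o(1),&\zeta_i<-\theta,\\ \phantom{-}8/7+o(1),&\zeta_i>-\theta.\end{cases} \tag{B7}
$$

Let $n'N$ count the regular, not undecided units of the first kind. Then $n'=Q+Q'+O(q/\theta)$.

**Step 5: Proof of (c).** In a clean state, the $nN$ left units have $m_i<-L^3$. Step 2 therefore gives $Q'=n+o(q)$.

At $t_*$ we have

$$
qa^{1-c}=q^{3/8},\qquad \nu a=Lq^{(3+k)/8}=o(q^{3/8}).
$$

Equation (11) follows from Eq. (B3) and $\sum(x_i-X)^2\le\sum y_i^2$. We also have $X=z+o(q^{3/8})$.

If $n=0$, then $z(0)-z_0=o(q)$ and $|A|\le o(q)+C\nu a$. Equation (B4) gives $z(t_*)=o(q^{3/8})$.

Suppose $n\ge q/2$. On $[0,t_1]$ we have $B(z,y)=-(y+\sqrt3)^2+O(q)$ and $qt_1\to0$, so the regular left units stay at $y_i\le-1$. The pulse has bounded duration and leaves them at $y_i\le-1/C$. They remain there in the pause, because $z=o(1)$. Hence $A\ge q/C-C\nu a$. Together with $z(0)-z_0\ge-o(q)$, Eq. (B4) gives $z(t_*)\ge q^{3/8}/C$. This proves (c).

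## Appendix C: The plateau

Let $\mathcal J$ be the set of regular units. In the proof of (b), we also remove the undecided units from $\mathcal J$. In this appendix we redefine

$$
z=\max_{i\in\mathcal J}\hat x_i,\qquad y_i=\hat x_i-z\le0,\qquad A=\frac1N\sum_{i\in\mathcal J}|y_i|,\qquad \tau=t-t_4 .
$$

Since $X=z-A+O(q/\theta)$, Eq. (A4) gives, for almost every $t$,

$$
\dot y_i=y_iB(z,y_i)+O(\nu),\qquad \dot z=-H(z)(z-z_0)+cA+O(q/\theta). \tag{C1}
$$

Here $H(z)=z^2+zz_0+z_0^2-1+c$ satisfies $c/2\le H\le C$ and $H(z_0)=3+c+O(q)$. For $z\ge z_c-0.02$, we have $H\ge2$, and Eq. (B2) gives

$$
B\le-0.4\quad(-1\le y\le0),\qquad B\le-2\quad(-0.1\le y\le0). \tag{C2}
$$

**Proof of (a).** Because $A\ge0$, we have $z\ge z_0-O(q/\theta)$ after a time $O(\ln(1/q))$. From then on, Eq. (C2) shows that a unit with $y_i\ge-1$ keeps this property. It reaches $|y_i|\le C\nu$ in a further time $O(\ln(1/q))$. The fraction of units with $y_i<-1$ is thus nonincreasing.

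Suppose this fraction exceeds $C_1q$ at $\tau=q^{-3/2}$. Then $A\ge C_1q$ at all earlier times after the transient. For large $C_1$, Eq. (C1) forces $z\ge z_c+q$ after another time $O(\ln(1/q))$. Equation (B2) then gives $B\le-q$ for all $y$. All $|y_i|$ fall below 1 within time $C/q$, which is a contradiction.

At time $T$, therefore, all but $O(qN)$ units are within $C\nu$ of $z$, and Eq. (C1) gives $|z-z_0|\le Cq$. None of these constants depends on $C_0$. Choosing $C_0\ge2p$ larger than all of them, and using Eq. (A2), proves (a).

**Proof of (b).** Assume $n'\le(C_0+2)q$. By Eq. (B7), $z(t_4)=8/7+o(1)$, and Eq. (C1) keeps $z\ge z_c-0.02$ throughout. By Eq. (C2), the units starting near $8/7$ satisfy $|y_i|\le o(1)e^{-2\tau}+C\nu$. For $s=z-z_c$, it follows that

$$
s\le o(1)e^{-\tau}+Cq,\qquad\text{and}\qquad |s|\le Cq\quad\text{for }\tau\ge C\ln(1/q).
$$

For the $n'N$ left units, put $u_i=y_i+\sqrt3$. Initially $u_i=\sqrt3-13/7+o(1)<-0.1$, and

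$$
\dot u_i=(\sqrt3-u_i)\big[u_i^2+s(\sqrt3+3u_i+3s)\big]+O(\nu). \tag{C3}
$$

On the curve $u=-1/[10(1+\tau)]$, the right side is at most

$$
\frac{0.02}{(1+\tau)^{2}}+o(1)e^{-\tau}+Cq .
$$

For $\tau\le q^{-1/4}$ this is less than the slope of the curve, so every $u_i$ stays below the curve. After the logarithmic transient we also have $\dot u_i\ge u_i^2-Cq$ for $u_i\le0$. Hence $u_i\ge-Cq^{1/4}$ for $\tau\ge q^{-1/4}/2$. In particular,

$$
-Cq^{1/4}\le u_i\le-q^{1/4}/20\qquad\text{at }\tau=q^{-1/4}. \tag{C4}
$$

While all $|u_i|\le q^{1/5}$, we have $A=\sqrt3\,n'+O(q/\theta)$. From $\tau=q^{-1/4}$ onward, Eq. (C1) then gives

$$
s=\sigma(n'-n_c)+O(q/\theta). \tag{C5}
$$

Suppose first that $n'\le n_c-dq$. Then $s\le-q/C$, and Eq. (C3) is negative at $u_i=0$ because $\nu\ll q$. All $u_i$ remain in $[-Cq^{1/4},0]$ until $T$, and Eq. (C5) persists. The state $x(T)$ is therefore clean with load $n'$.

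Suppose next that $n'\ge n_c+dq$. We must show that every left unit escapes before the first escapes weaken the tilt. Put $\vartheta_i=\arctan(u_i/\sqrt q)$ and $\tau'=\sqrt q\,(\tau-q^{-1/4})$. While Eq. (C5) holds,

$$
\frac{d\vartheta_i}{d\tau'}=\sqrt3\,\big(\sin^2\vartheta_i+\Omega\cos^2\vartheta_i\big)+o(1),\qquad
\Omega=\frac{\sqrt3\,\sigma(n'-n_c)}{q}\asymp1 .
$$

By Eq. (C4), all the angles start at $-\pi/2+o(1)$. By Gronwall's inequality, they follow one common increasing solution, up to $o(1)$, on bounded intervals of $\tau'$. For any fixed $M$, that solution reaches $\arctan(M+1)$ in bounded time. Until then all $|u_i|\le q^{1/5}$, so the use of Eq. (C5) is justified. At that time all $u_i\ge M\sqrt q$.

The bound $s\ge-Cq$ holds whatever the left units do afterwards. For large $M$, Eq. (C3) thus gives $\dot u_i\ge u_i^2/2$ until $y_i=-1$. All left units reach this value within time $O(q^{-1/2})$, and then join the bulk by Eq. (C2). Finally Eq. (C1) gives $z=z_0+O(q/\theta)$, so $x(T)$ is clean with load 0. This completes the proof of the Proposition. ∎
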